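# Stable solitons of every order in a graphene mode-locked fiber ring laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a given pulse width, the energy of a conventional soliton laser is fixed by the area theorem. An $N$th-order soliton has the same width and $N^2$ times the energy, but it has no binding energy and is easily split. We prove that, in a lumped model of a fiber ring, a weak and deeply saturated graphene-type absorber together with a weak linear filter makes this pulse an exponentially stable mode-locked state. The result holds for every $N$ and for any absorber recovery times. In this model the stable single-pulse energy therefore has no upper bound at fixed fiber parameters, cavity length, output pulse width and output bandwidth.

Graphene has been widely studied as a mode locker for large energy fiber lasers since the work of Q. Bao et al. [1]. H. Zhang et al. obtained 3 nJ, 700 fs solitons from an erbium-doped ring with a graphene-polymer membrane [2], and 7.3 nJ pulses with atomic layer graphene [3]. S. Y. Choi et al. reached 10.2 nJ with graphene in the dissipative soliton regime [4]. With other mode lockers, erbium lasers have delivered 13.65 nJ at anomalous dispersion [5] and 31.3 nJ in a Mamyshev cavity [6]. A. F. J. Runge et al. changed the energy-width law itself by imposing quartic dispersion [7].

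The soliton energy in Ref. [2] was limited by pulse breaking, as is usual in soliton lasers [8]. A fundamental soliton of width parameter $t_0$, in a fiber with dispersion $\beta_2$ and Kerr coefficient $\gamma$, carries the energy $E_1=2|\beta_2|/(\gamma t_0)$. The higher-order solitons of J. Satsuma and N. Yajima carry $N^2E_1$ [9]. Such pulses appeared in the coupled-cavity soliton laser [10] and have been reported in dye and thulium lasers [11,12]. However, perturbations generally cause their fission [13], and weak periodic perturbations are especially effective at resonance [14]. Existing stability analyses treat stationary pulses of averaged equations [15,16], or the essential spectrum around a given pulse of a lumped model [17]. We know of no proof that a passively mode-locked ring can hold a higher-order soliton, even for $N=2$.

In this letter we give such a proof for all $N$. The phase of a filter binds the $N$ constituent solitons, and its amplitude ripple damps their relative motion. The absorber only removes radiation, as in the soliton mode locking of F. X. Kärtner et al. [18]. The work is theoretical, and no measured energy record is claimed.

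The ring contains an absorber, an output coupler, a lumped amplifier, a filter and a fiber with anomalous dispersion. We measure time in units of $t_0$, distance in $t_0^2/|\beta_2|$ and energy in $E_1/2$. In the fiber,

$$iu_z+\tfrac12u_{tt}+|u|^2u=0,\qquad 0\le z\le L=m\pi/2,\tag{1}$$

so the ring is a whole number $m$ of soliton periods long. The absorber has amplitude modulation depth $\mu$, saturation power $\sigma^2$ and recovery time $\tau>0$:

$$u\mapsto u-\mu f(u),\qquad f(u)=qu,\qquad \tau q_t=1-q-q|u|^2/\sigma^2,\qquad q(-\infty)=1.\tag{2}$$

We also allow $f$ to be a weighted average of finitely many such terms, which covers the fast and slow recovery of graphene. The coupler, amplifier and filter together multiply the spectrum by $1+\varepsilon h$, where

$$h=g_1+g_2\sin\omega T+\cos\omega T+i\kappa\varphi(\omega)-b(\|u\|^2-2N^2),\qquad \varphi=\sum_l a_l\cos\omega T_l .\tag{3}$$

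All coefficients are real, $\|\cdot\|$ is the $L^2$ norm, and $b\ge0$ describes gain saturation. The filter is a tapped delay line that adds weak echoes to the pulse. Let $\mathcal M$ be the round-trip map, starting at the absorber, multiplied by $e^{-iL/2}$. It commutes with phase and time shifts.

**Theorem.** *Fix $N\ge2$, $m\ge1$, $b\ge0$, the recovery times and a tolerance $\delta_0>0$. There exist $T$, $\kappa$, a sum $\varphi$ of at most $N(N-1)$ terms, and $\mu_0>0$ with the following property. For every $0<\mu<\mu_0$, with $\varepsilon=\mu^3$ and $\sigma=\mu^{17/8}$, there are $g_1,g_2$, bounded as $\mu\to0$, for which $\mathcal M$ has a fixed point $u_*$ such that:*

*(i) $u_*$ is within $\delta_0$ of $N\operatorname{sech}t$, both in $L^2$ and uniformly. Its energy tends to $N^2E_1$ as $\mu\to0$.*

*(ii) Every field close enough to $u_*$ in $L^2$ approaches the set $\mathcal O$ of phase and time shifts of $u_*$ exponentially in the number of round trips.*

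Below, $C$ and $c$ are positive constants independent of $\mu$, and $D$ denotes the real Fréchet derivative.

We first characterize the absorber under deep saturation. It suffices to treat one recovery time. Put $Y=e^{-|t|}/\sigma$ and $W=\ln(1/\sigma)$. Suppose that $y=u/\sigma$ satisfies $\|y-y_0\|=o(1)$ as $\sigma\to0$, where $cY\le|y_0|\le CY$. We claim that

$$\|f(u)\|+\|f(\sigma y_0)\|_{L^1}\le C\sigma,\qquad \|Df(u)\|\le3,\tag{4}$$

$$\|Df(u)w\|+\|Df(u)^*w\|\le C\sigma W\quad\text{if }|w|\le(1+|t|)e^{-|t|},\tag{5}$$

$$\|(1-1_J)(Df(u)-1)\|=o(1),\qquad J=[-C_\tau W,\,C_\tau W],\tag{6}$$

for a large enough constant $C_\tau$. Define $\mathcal G(t,s)=\tau^{-1}\exp[-\tau^{-1}\int_s^t(1+|y|^2)]$ for $s<t$, and $\mathcal G=0$ otherwise. Solving (2) shows that $f$ is smooth on $L^2$, with

$$q=\int\mathcal G\,ds,\qquad 1-q=\int\mathcal G|y|^2ds,\qquad Df(u)w=qw-2y\int\mathcal G\,q\operatorname{Re}(\bar yw)\,ds .$$

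By the Schur test with weight $|y|$, the kernels $|y(t)|\mathcal G|y(s)|$ and $|y(t)|\mathcal G^{1/2}|y(s)|$ have operator norms at most $1$ and $C$. This gives $\|Df\|\le3$ for every $u$.

Next, $\int_s^t|y|^2\ge c\int_s^tY^2-C$. Also $|\partial_t\ln(1+Y)|\le Y$, and $\int(Y-aY^2)_+dt\le2/a$ for every $a>0$. Taking $a$ small gives

$$(1+Y(t))^2\,\mathcal G(t,s)\le C(1+Y(s))^2\,\mathcal G^{1/2}(t,s).$$

The right side has a bounded integral over $s$. Hence $q\le C(1+Y)^{-2}$ and $\mathcal G(t,s)q(s)\le C(1+Y(t))^{-2}\mathcal G^{1/2}(t,s)$. The first bound completes (4). Together they bound both norms in (5) by $C\|(1+Y)^{-2}w\|\le C\sigma W$.

Outside $J$, the $L^2$ norm of $y$ is $o(1)$. So is the supremum of $1-q$, because $\mathcal G\le\tau^{-1}e^{-(t-s)/\tau}$. The integral in $Df(u)w$ is bounded pointwise by $C\|w\|$, since $\int\mathcal G^2|y|^2ds\le1/(2\tau)$. This proves (6).

For the fiber we use known results on Eq. (1). Its flow is smooth on $L^2$ [19]. Its $N$-solitons are given by [20]

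$$u=\sum_{l=1}^Nu_l,\qquad \sum_{l=1}^N\frac{\chi_j^{-1}+\bar\chi_l}{k_j+\bar k_l}\,u_l=1,\qquad \chi_j=(-1)^{N-j}e^{\alpha_j-k_jt}.\tag{7}$$

The pulse $N\operatorname{sech}t$ has $k_j=\eta_j:=2j-1$ and $\alpha_j=0$ [9]. Write $\alpha_j=x_j+i\theta_j$, and set

$$I=(\operatorname{Re}k-\eta,\ \operatorname{Im}k),\qquad \vartheta=(\theta,x),\qquad p=(I,\vartheta)\in\mathbb R^{4N}.$$

The energy of (7) is $2\sum\operatorname{Re}k_j$. Complex conjugation acts as $(k,\alpha)\mapsto(\bar k,\bar\alpha)$, and reflection in $t$ as $(k,\alpha)\mapsto(\bar k,-\bar\alpha)$. Phase and time shifts add multiples of $i$ and $k_j$ to $\alpha_j$. At $I=0$ they move $\vartheta$ along $n_\theta=(1,\dots,1;0)$ and $n_x=(0;\eta_1,\dots,\eta_N)$.

The soliton addition map $u=\Phi(p,v)$ is a smooth diffeomorphism from a neighborhood of zero in $\mathbb R^{4N}\times L^2$ onto an $L^2$ neighborhood of $N\operatorname{sech}t$ [21]. It reduces to (7) when the radiation $v$ vanishes, and it commutes with phase and time shifts. Under (1), $k$ is constant, $\alpha_j$ advances by $ik_j^2z/2$, and $v$ solves (1). Since $\eta_j^2\equiv1\pmod 8$, the fiber, including the factor $e^{-iL/2}$, acts as

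$$(I,\vartheta,v)\mapsto\big(I,\ \vartheta+SI+O(|I|^2),\ Uv+O(\|v\|^3)\big),\tag{8}$$

where $S=L\operatorname{diag}(\eta,-\eta)$ and $U=e^{iL(\partial_t^2-1)/2}$.

At $v=0$, the form $\Omega(w,w')=\operatorname{Im}\int\bar ww'dt$ equals $\sum dI_a\wedge d\vartheta_a$ on the soliton directions, and the radiation directions are $\Omega$-orthogonal to them [22]. The perturbation $P(u)=h(-i\partial_t)u$ therefore moves $(I,\vartheta)$ at the rate $X=(F,G)$, where

$$F_a=\Omega(P,\partial_{\vartheta_a}u),\qquad G_a=\Omega(\partial_{I_a}u,P).\tag{9}$$

Let $u_\vartheta$ be the soliton with $I=0$. At this point let $\iota=D_v\Phi$, and let $\Pi$ be the $v$ component of $D\Phi^{-1}$, so that $\Pi\iota=1$. We will need that $\Pi$ is bounded on $L^1\cap L^2$.

To see this, recall that soliton addition preserves the off-diagonal scattering coefficient up to sign. At zero, the differential of that coefficient is the Fourier transform. At $u_\vartheta$ it is integration against squared Jost functions [22,23]. These are plane waves times bounded rational functions of frequency, with fixed nonreal poles and coefficients bounded in $t$. So $\Pi w$ is a finite sum of bounded multiples of $w$ and $\bar w$, each convolved with a delta function or an integrable kernel.

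We now construct the soliton operation in four steps. The first is to choose the filter phase so that it binds the constituents. Set

$$V_T=\tfrac12\operatorname{Re}\int\bar u(t)u(t+T)\,dt,\qquad V=\sum_la_lV_{T_l}.$$

By (9), the term $i\kappa\varphi$ contributes $\kappa(-\partial_\vartheta V,\partial_IV)$ to $X$. The function $V$ is invariant under conjugation and reflection. Hence, at $p=0$, its derivatives $V_\vartheta$, $V_{\theta x}$ and $V_{I\vartheta}$ vanish. Its Hessian $V''$ in $\vartheta$ consists of a $\theta$ block and an $x$ block, which annihilate $n_\theta$ and $n_x$.

For $I=0$, expanding (7) in the $\chi_j$ and reflecting gives the tails

$$u=\sum_{j\ge1}A_j^\pm e^{-(2j-1)|t|}\quad(t\to\pm\infty),\qquad A_j^-(\alpha)=A_j^+(-\bar\alpha).$$

For $j\le N$, $A_j^+$ equals $c_je^{\alpha_j}$ plus a function of $\alpha_1,\dots,\alpha_{j-1}$. Inverting the Cauchy matrix $1/(\eta_j+\eta_l)$ shows that $c_j$ is real and

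$$|c_j|=\frac{\prod_l(\eta_j+\eta_l)}{\prod_{l\ne j}|\eta_j-\eta_l|}=2N\binom{N+j-1}{j-1}\binom{N-1}{j-1}.$$

In particular $|c_j|>2N$ for $j\ge2$, whereas $A_j^\pm(0)=2N(-1)^{j-1}$. The function $Q_j=\operatorname{Re}(A_j^+\overline{A_j^-})$ depends only on $\alpha_1,\dots,\alpha_j$. When the first $j-1$ of these vanish and $j\ge2$,

$$Q_j=\text{const}-r_j\cosh x_j\cos\theta_j,\qquad r_j=2c_j\big(c_j-2N(-1)^{j-1}\big)>0.\tag{10}$$

The opposite curvatures in $\theta_j$ and $x_j$ match the opposite signs in $S$.

Inserting the tails gives the large-$T$ asymptotic expansion

$$2V_T\sim\sum_j(TQ_j+\tilde Q_j)e^{-(2j-1)T},$$

with $\tilde Q_j$ independent of $T$. The factor $T$ arises only from tails with equal exponents overlapping on $-T<t<0$. The same calculation applies to the $\vartheta$ derivatives.

A linear functional that annihilates every $V_T''$ must therefore annihilate every $Q_j''$. So each $Q_j''$ lies in the span of the $V_T''$, which has dimension at most $N(N-1)$. For any $\delta>0$ we can thus choose $\varphi$, with at most that many terms, so that

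$$V''=\sum_{j=2}^N\delta^jQ_j''.\tag{11}$$

Consider either block of $A_0=SV''$, and let $n\in\mathbb R^N$ be its null vector, so that $n_l=1$ or $n_l=\eta_l$. The block is symmetric in the inner product $\sum e_le_l'/(L\eta_l)$. For $j\ge2$ let $e^{(j)}$ be a unit vector orthogonal to $n$ of the form

$$e^{(j)}=(an_1,\dots,an_{j-1},a',0,\dots,0).$$

These vectors are orthonormal and have $a\ne0$. Moreover $Q_l''e^{(j)}=0$ for $l<j$, because $e^{(j)}$ acts on the first $l$ solitons as a symmetry. In this basis the $(i,j)$ entry of the block is $O(\delta^{\max(i,j)})$. By (10), its diagonal entries are $d_j\delta^j(1+O(\delta))$, where

$$d_j=r_j(a'-an_j)^2=Lr_j\Big(\eta_j+\frac{n_j^2}{\sum_{l<j}n_l^2/\eta_l}\Big)>0.\tag{12}$$

The quadratic form of the block thus equals that of $\operatorname{diag}(d_j\delta^j)$ up to a factor $1+O(\delta^{1/2})$. By the min-max principle, its nonzero eigenvalues are $d_j\delta^j(1+O(\delta^{1/2}))$. The components of the $j$th eigenvector along $e^{(i)}$, $i<j$, tend to zero with $\delta$. Orthogonality, applied downward from $j=N$, then shows that this eigenvector tends to $\pm e^{(j)}$. Finally, (12) is strictly larger in the $x$ block than in the $\theta$ block, since $\eta_j>\eta_l$ for $l<j$.

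Fix $\delta$ small. Then $A_0$ has $2N-2$ distinct positive eigenvalues. We call its eigenvectors, together with $n_\theta$ and $n_x$, the modes. Each mode $e$ lies in one block, and its first component $e_1$ there is nonzero. In physical terms, every mode moves the broadest constituent soliton.

The second step uses this fact to damp all the modes with a single ripple. For a mode $e$, put $\psi=e\cdot\partial_\vartheta u$ and $\zeta=(S^{-1}e)\cdot\partial_Iu$, evaluated at $p=0$. Let $\dot\alpha$ be the variation of $\alpha_1$ along $\psi$, and $\dot k$ that of $k_1$ along $\zeta$. With the upper sign in the $\theta$ block and the lower sign in the $x$ block,

$$\Omega(\zeta,\psi)=\pm\sum_j\frac{e_j^2}{L\eta_j},\qquad \operatorname{Im}(\dot k\dot\alpha)=\pm\frac{e_1^2}{L}.$$

For $t>0$, Eq. (7) gives

$$\psi=2N\dot\alpha e^{-t}+O(e^{-3t}),\qquad \zeta=-2N\dot k\,te^{-t}+O(e^{-t}).$$

For $t<0$ one replaces $(t,\dot\alpha,\dot k)$ by $(|t|,-\overline{\dot\alpha},\overline{\dot k})$. Integrating the overlapping tails,

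$$\Omega\big(\zeta,\ \psi(\cdot+T)+\psi(\cdot-T)\big)=-4N^2\operatorname{Im}(\dot k\dot\alpha)\,T^2e^{-T}+O(Te^{-T}).$$

Let $h_0$ be the multiplier $\cos\omega T-T/\sinh T$. It follows that

$$\Gamma_e^0:=\frac{2\Omega(\zeta,h_0\psi)}{\Omega(\zeta,\psi)}=-\frac{4N^2e_1^2}{\sum_je_j^2/\eta_j}\,T^2e^{-T}+O(Te^{-T}).\tag{13}$$

Fix $T$ so large that all $2N$ numbers $\Gamma_e^0$ are negative.

We next solve $F=0$ at $I=0$ for $g=(g_1,g_2)$ and $\vartheta\perp n_\theta,n_x$. The components of $F$ along $n_\theta$ and $n_x$ are proportional to

$$\int\operatorname{Re}h\,|\hat u|^2d\omega\qquad\text{and}\qquad\int\omega\operatorname{Re}h\,|\hat u|^2d\omega .$$

The mean of $\cos\omega T$ over the power spectrum of $\operatorname{sech}t$ is $T/\sinh T$. So at $\vartheta=0$ both components vanish for $g=(-T/\sinh T,0)$. Their Jacobian in $g$ is invertible because $(T/\sinh T)'\ne0$.

The other components, divided by $\kappa$, are $-\partial_\vartheta V+O(1/\kappa)$, and $V''$ is invertible on that subspace. For large $\kappa$, the implicit function theorem gives a nondegenerate zero $(\vartheta^0,g^0)$ with $\vartheta^0=O(1/\kappa)$. By reflection symmetry and uniqueness, $x^0=0$ and $g_2^0=0$.

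At this zero define

$$A=-SF_\vartheta=\kappa\big(A_0+O(1/\kappa)\big),\qquad \Gamma=SF_IS^{-1}+G_\vartheta .$$

Both matrices are block diagonal by reflection symmetry, and $A$ annihilates $n_\theta$ and $n_x$. The matrix $\Gamma$ stays bounded as $\kappa\to\infty$, because $V_{I\vartheta}(0)=0$.

The left eigenvectors of $A_0$ are the vectors $S^{-1}e$. The diagonal entries $\Gamma_e$ of $\Gamma$ in the eigenbasis of $A$ are therefore

$$\Gamma_e=\frac{(S^{-1}e)\cdot\Gamma e}{e\cdot S^{-1}e}+O(1/\kappa)=\frac{\Omega(DP\,\zeta,\psi)+\Omega(\zeta,DP\,\psi)}{\Omega(\zeta,\psi)}+O(1/\kappa),$$

with $\zeta,\psi$ now evaluated at $\vartheta^0$. The second equality follows by differentiating (9), where the second derivatives of $u$ cancel.

The skew-adjoint term $i\kappa\varphi$ contributes exactly zero to this quotient. Gain saturation contributes $-4bN^2$ for $e=n_\theta$. It contributes zero for the other modes, whose energy variation $2n_\theta\cdot S^{-1}e$ vanishes. The remaining part tends to (13).

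Fix $\kappa$ large. Then *$A$ is diagonalizable, with a double eigenvalue zero and $2N-2$ distinct eigenvalues $\nu_e>0$, and every $\Gamma_e$ is negative.*

The third step adds the absorber and the radiation, which includes the Kelly sidebands. Let $(\vartheta,g)$ range over a small fixed ball around $(\vartheta^0,g^0)$. Let $|I|\le C_1\varepsilon$ with $C_1$ large, and let $\|v\|\le\rho:=\mu^{35/16}$. The exponents have been chosen so that

$$\varepsilon\mu^{-3/4}\ll\rho\ll\sigma,\qquad \mu\sigma W\ll\varepsilon\ll\mu^2.\tag{14}$$

On this set $u=u_\vartheta+O(\rho)$ in $L^2$. By the tail expansions and continuity, $|u_\vartheta|$ is comparable to $e^{-|t|}$, and the tangent functions $\partial_pu$ at $u_\vartheta$ are bounded by $C(1+|t|)e^{-|t|}$. Thus (4)–(6) apply.

The lumped elements displace $u$ by $\varepsilon P(u)-\mu f(u)$, up to a remainder whose value and derivative are $O(\varepsilon\mu)$. By (4) and (14), this displacement is $\varepsilon P+o(\varepsilon)$. It changes $p$ by $\varepsilon X+o(\varepsilon)$.

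In the derivative of this step, consider the term containing $\mu Df$. Evaluating the coordinate maps at $u_\vartheta$ in that term causes an error $O(\mu\rho)=o(\varepsilon)$. By (5) and (9), each of its blocks involving $p$ is then $O(\mu\sigma W)=o(\varepsilon)$. Its $vv$ block is $-\mu\Pi\,Df\,\iota$. Composing with (8) and using (6), we obtain

$$D\mathcal M=\begin{pmatrix}K\,(1+\varepsilon DX+o(\varepsilon))&O(\varepsilon)\\O(\varepsilon)&\mathcal C\end{pmatrix},\qquad K=\begin{pmatrix}1&0\\\tilde S&1\end{pmatrix},\tag{15}$$

$$\tilde S=S+O(\varepsilon),\qquad \mathcal C=(1-\mu)U-\mu U\Pi1_J(Df-1)\iota+o(\mu).$$

For $|\lambda|\ge1-\mu/2$ let $R_\lambda=(\lambda-(1-\mu)U)^{-1}$, with real-linear operators complexified. Then $\|R_\lambda\|\le2/\mu$. Localized inputs obey a better bound. Expand $\|R_\lambda w\|^2$ as a double geometric series and use the dispersive estimate $|\langle w,U^nw\rangle|\le C|n|^{-1/2}\|w\|_{L^1}^2$ for $n\ne0$. This gives

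$$\|R_\lambda w\|\le C\mu^{-3/4}\big(\|w\|_{L^1}+\|w\|\big).\tag{16}$$

Since $\Pi$ is bounded on $L^1\cap L^2$,

$$\|R_\lambda(\mathcal C-(1-\mu)U)\|\le C\mu^{1/4}W^{1/2}+o(1)=o(1),\qquad \|(\lambda-\mathcal C)^{-1}\|\le C/\mu.\tag{17}$$

The radiation part of the fixed point equation can be written as

$$v=R_1\big[\mathcal M_v(p,v)-(1-\mu)Uv\big].$$

By (17), the right side has Lipschitz constant $o(1)$ in $v$. At $v=0$ the bracket is $U\Pi(\varepsilon P(u_\vartheta)-\mu f(u_\vartheta))+O(\varepsilon\mu)$. By (4) and (16), its image under $R_1$ is $O(\varepsilon\mu^{-3/4})=o(\rho)$. There is thus a unique solution $v(p,g)$ with $\|v\|\le\rho$. It is smooth, and $D_pv=O(\varepsilon/\mu)$.

The remaining fixed point equations are

$$F(\vartheta,g)=o(1),\qquad SI/\varepsilon+G(\vartheta,g)=o(1),$$

with continuous, uniformly small remainders. The limiting system has a nondegenerate zero in the $4N$ unknowns $I/\varepsilon$, $g$ and $\vartheta\perp n_\theta,n_x$. Brouwer's theorem gives a nearby solution for small $\mu$, and hence a fixed point

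$$u_*=u_{\vartheta^0}+o(1).$$

By uniqueness of $v(p,g)$, small time shifts of $u_*$ also have the form $\Phi(p,v(p,g))$. So $\mathcal O$ is a smooth surface in $L^2$. Also $\|\partial_tu_*\|$ has a bound independent of $\kappa$, once $\mu$ is small. Since $\|u_\vartheta\|^2=2N^2$ and $\sup|w|^2\le\|w\|\|w_t\|$, statement (i) follows by taking $\kappa$ large and then $\mu$ small.

The fourth step locates the spectrum of $\mathcal L=D\mathcal M(u_*)$. For $|\lambda|\ge1-\mu/2$, Eq. (17) allows us to eliminate the radiation from (15). The spectrum in this region consists, with multiplicity, of the zeros of $\det[\lambda-K(1+\varepsilon B(\lambda))]$. Here $B$ is analytic, $B(1)$ is real, and the resolvent identity gives

$$B(1)=DX+o(1),\qquad B(\lambda)-B(1)=(\lambda-1)\,O(\varepsilon/\mu^2).$$

Denote the blocks of $B$ by $\tilde F_I,\tilde F_\vartheta,\tilde G_I,\tilde G_\vartheta$, and put $s=\lambda-1$. Eliminating $I$ leaves the $2N\times2N$ matrix

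$$\mathcal N(s)=\tilde S\big[(s-\varepsilon\tilde F_I)(\lambda\tilde S+\varepsilon\tilde G_I)^{-1}(s-\varepsilon\tilde G_\vartheta)-\varepsilon\tilde F_\vartheta\big].$$

The spectrum is uniformly bounded and $\mathcal N=s^2/\lambda+O(\varepsilon)$, so all zeros have $s=O(\sqrt\varepsilon)$. Such a disc lies inside the region considered, by (14). On it,

$$\mathcal N(s)=s^2/\lambda-\varepsilon s\,(\Gamma+o(1))+\varepsilon\tilde A,\qquad \tilde A:=\mathcal N(0)/\varepsilon=A+o(1).\tag{18}$$

The matrix $\tilde A$ is real. The vectors $iu_*$ and $\partial_tu_*$ are fixed by $\mathcal L$, so $\tilde A$ annihilates $n_\theta$ and a vector $n_x+O(\varepsilon)$ exactly. Its other eigenvalues $\tilde\nu_e=\nu_e+o(1)$ are simple, and therefore real. We work in its eigenbasis.

For $s=\sqrt\varepsilon Z$,

$$\varepsilon^{-2N}\det\mathcal N\to Z^4\prod_e(Z^2+\nu_e).$$

By Rouché's theorem there are $4N$ zeros, one near each $\pm i\sqrt{\varepsilon\nu_e}$ and four others.

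Near $\pm i\sqrt{\varepsilon\nu_e}$, the off-diagonal entries of (18) are $O(\varepsilon^{3/2})$, and the other diagonal entries have modulus at least $c\varepsilon$. Put $\lambda=e^\xi$, so that $s^2/\lambda=\xi^2+O(\varepsilon^2)$. The zero satisfies

$$\xi^2-\varepsilon\Gamma_e\xi+\varepsilon\tilde\nu_e=o(\varepsilon^{3/2}).$$

The imaginary part of this equation gives

$$\ln|\lambda|=\tfrac12\varepsilon\Gamma_e+o(\varepsilon)<0.$$

For the last four zeros put $s=\varepsilon Z$. The two columns of $\mathcal N$ that belong to the symmetries are exactly divisible by $s$, and

$$\varepsilon^{-2N-2}\det\mathcal N\to Z^2(Z-\Gamma_{n_\theta})(Z-\Gamma_{n_x})\prod_e\nu_e.$$

Two zeros are therefore exactly at $\lambda=1$, and the other two lie inside the unit circle. Apart from the double eigenvalue $1$ due to the symmetries, the spectrum of $\mathcal L$ lies in a disc of radius less than one.

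Let $\mathcal P$ be the spectral projection onto the tangent plane of $\mathcal O$, and choose $n_0$ with $\|\mathcal L^{n_0}-\mathcal P\|\le1/8$. For a field near $\mathcal O$, use a symmetry to make $u_*$ its nearest point. Taylor's formula then gives

$$\operatorname{dist}(\mathcal M^{n_0}u,\mathcal O)\le\tfrac12\operatorname{dist}(u,\mathcal O).\tag{19}$$

This proves (ii) and completes the proof of the theorem. ∎

The long-term stability also survives small imperfections. Fix one of the lasers above, so that constants may now depend on $\mu$. Suppose that noise or gain fluctuations add a disturbance of norm at most $d$ in each round trip. For small $d$, Eq. (19) keeps the pulse within $O(d)$ of $\mathcal O$ indefinitely.

A large finite gain bandwidth $\Lambda$ is tolerated as well. Follow $\mathcal M$ by a Gaussian or Lorentzian filter $H$ of width $\Lambda$. This filter is an average of time shifts, so $\|H\|\le1$ and $\|Hu-u\|\le C\|u_t\|/\Lambda$. Since $\mathcal M$ is smooth and commutes with time shifts, $\partial_t\mathcal M(u)=D\mathcal M(u)u_t$, and $\|[H,\mathcal L]\|\to0$ as $\Lambda\to\infty$.

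Over $n_0$ round trips near $u_*$, the derivative $u_t$ is thus multiplied by $H^{n_0}\mathcal L^{n_0}$ plus a small operator. Approximating the two functionals in $\mathcal P$ by $H^1$ functions and integrating by parts gives $\|\mathcal Pu_t\|\le\|u_t\|/8+C_0$. Hence a bound $\|u_t\|\le B_0$, with $B_0\ge2C_0$, is reproduced when $\Lambda$ is large. By (19), a pulse started on $\mathcal O$ then stays within $O(1/\Lambda)$ of it.

To give a sense of scale, take the 18 (ps/nm)/km fiber and the 700 fs, 1590 nm pulses of Ref. [2], and assume $\gamma=1.2\ \mathrm{W^{-1}km^{-1}}$. Then $E_1\approx0.10$ nJ, and $m=3$ corresponds to a 31 m ring. A 30% coupler extracts about $0.03N^2$ nJ. Within the model this passes 3 nJ at $N=10$, 13.65 nJ at $N=22$ and 31.3 nJ at $N=33$, at the same output width.

These figures are not forecasts for silica fiber. At such orders the pulse compresses strongly inside the fiber, and Raman scattering and higher-order dispersion, both omitted from (1), would be important. The theorem also requires a weak absorber and gives no numerical value for $\mu_0$. It establishes local stability and does not address self-starting.

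In conclusion, we have proved that a lumped fiber ring with a graphene-type absorber and a weak tapped-delay filter supports an exponentially stable soliton of any prescribed order $N$. The output is arbitrarily close to a single chirp-free sech pulse, with $N^2$ times the energy given by the area theorem. The fundamental soliton energy is therefore not an intrinsic limit on stable mode locking at anomalous dispersion.
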